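# Positive density removal from coherent frames by local elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caspers and van Velthoven proved that if a localized coherent frame on a unimodular amenable group has lower Beurling density above the formal degree, then a set of positive density can be removed while leaving a frame. We give a short elementary proof. Excess density forces an approximate linear relation among the frame vectors in every translate of a fixed compact set. We choose widely separated translates and use each relation to eliminate one vector. The proof uses no frame measure, no inverse frame operator and no matrix algebra. As a separate addition, we replace one step by a known selector theorem and obtain the same conclusion without any localization hypothesis.

## 1. Introduction

### Setting

Let $G$ be a second-countable, unimodular, amenable locally compact group with identity $e$ and Haar measure $\mu$. Fix a strong Følner sequence $(K_n)$. This means that the $K_n$ are compact sets of positive measure and that
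$$\mu(K_nC\cap K_n^cC)/\mu(K_n)\to0$$
for every compact $C\subseteq G$. If $e\in C$, then $K_nC\cap K_n^cC$ contains both $K_nC\setminus K_n$ and $K_n\cap K_n^cC$. Hence
$$\frac{\mu(K_nC)}{\mu(K_n)}\to1,\qquad \frac{\mu(K_n\setminus K_n^cC)}{\mu(K_n)}\to1. \tag{1}$$
The lower Beurling density of a discrete set $\Lambda\subseteq G$ is
$$D^-(\Lambda)=\liminf_{n\to\infty}\ \inf_{x\in G}\frac{\#(\Lambda\cap xK_n)}{\mu(K_n)}.$$

Let $(\pi,\mathcal H)$ be an irreducible, square-integrable projective unitary representation of $G$ with formal degree $d_\pi>0$. For $g\in\mathcal H$ write
$$g_x=\pi(x)g,\qquad \Phi(x)=|\langle g,g_x\rangle|,\qquad\text{so that}\quad |\langle g_x,g_y\rangle|=\Phi(x^{-1}y).$$
We use two standard facts about $\pi$. The function $\Phi$ is continuous [12, Theorem 7.5], and the orthogonality relations, which define $d_\pi$, hold:
$$d_\pi\int_G\langle f,g_y\rangle\langle g_y,h\rangle\,d\mu(y)=\|g\|^2\langle f,h\rangle\qquad(f,h\in\mathcal H). \tag{2}$$

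Fix a compact symmetric neighborhood $Q$ of $e$. One writes $g\in\mathcal B^1_\pi$ if the local maximal function
$$M\Phi(y)=\operatorname*{ess\,sup}_{z\in Q}\Phi(yz)$$
is integrable on $G$. The family $(g_\lambda)_{\lambda\in\Lambda}$ is a *frame* with bounds $0<A\le B<\infty$ if
$$A\|f\|^2\le\sum_{\lambda\in\Lambda}|\langle f,g_\lambda\rangle|^2\le B\|f\|^2\qquad(f\in\mathcal H).$$
A family satisfying the upper inequality is said to have *Bessel bound* $B$.

**Theorem A** (Caspers and van Velthoven [7, Theorem 1.1]). *Let $g\in\mathcal B^1_\pi$ and let $\Lambda\subseteq G$ be discrete. Suppose that $(g_\lambda)_{\lambda\in\Lambda}$ is a frame for $\mathcal H$ and that $D^-(\Lambda)>d_\pi$. Then there is $\Gamma\subseteq\Lambda$ with $D^-(\Gamma)>0$ such that $(g_\lambda)_{\lambda\in\Lambda\setminus\Gamma}$ is a frame for $\mathcal H$.*

In [7] the representation is assumed to be integrable. Matrix coefficients are bounded, so integrable representations are square-integrable, and Theorem A is the full statement of [7].

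### Previous proofs

Balan, Casazza, Heil and Landau [2] proved Theorem A for Gabor frames. To my knowledge, the only previous proof in full generality is that of [7], which follows their scheme. With $S$ denoting the frame operator, it has four stages.

1. An identity is proved between Beurling density and *frame measure*, an asymptotic average of the numbers $\langle g_\lambda,S^{-1}g_\lambda\rangle$.
2. The identity yields a set of positive density on which these numbers stay away from $1$.
3. A criterion from [2] reduces removability of $\Gamma$ to showing that the matrix $(\langle g_\gamma,S^{-1}g_{\gamma'}\rangle)_{\gamma,\gamma'\in\Gamma}$ has norm less than $1$.
4. This norm is estimated for sparse $\Gamma$ by truncating a Neumann series for $S^{-1}$. The estimate uses two-sided amalgam spaces and the algebra of convolution-dominated matrices from [11].

Stronger conclusions are known under geometric restrictions. Balan, Casazza and Landau [3] found subframes of almost critical density in localized Gabor frames. Bownik and van Velthoven [6] did so for reproducing kernels on metric measure spaces that are doubling at large scales, including Gabor frames with arbitrary $L^2$ windows. Their removal argument combines the frame measure identity with a selector form of the Marcus–Spielman–Srivastava theorem [9]. Because of the doubling assumption, it does not cover groups of exponential growth.

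### What is new

The main contribution is a proof of Theorem A that needs none of the four stages above. It works only with finite linear combinations of the original frame vectors. Since $S^{-1}$ never appears, no localization has to be transferred to it. Beyond the setting just described, the tools are finite-dimensional linear algebra, the Cauchy–Schwarz inequality and a maximal packing. Sections 2–4 contain the whole proof, including the routine facts.

Several ingredients have precedents. Lemma 2 is a finite form of the density theorem for uniformly minimal systems. Its proof follows the method of Nitzan and Olevskii [10], as developed for Gabor systems in [1] and for amenable groups in [8]. Thinning a set to make off-diagonal terms small is used in [2, 7], and removal block by block is used in [3]. The new observation is that a single approximate relation in each block, normalized by its largest coefficient, already permits the removal.

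Localization enters in only one estimate. In Section 5 we obtain that estimate from the selector theorem instead, which gives the following extension.

**Theorem B.** *Theorem A holds for every $g\in\mathcal H$, without the assumption $g\in\mathcal B^1_\pi$.*

In particular, $\pi$ need not be integrable. Theorem B overlaps with [6] in the doubling setting and, to my knowledge, is new for general unimodular amenable groups. Neither Theorem B nor the selector theorem is used in the proof of Theorem A.

## 2. Three routine facts

From now on, $(g_\lambda)_{\lambda\in\Lambda}$ is a frame with bounds $A,B$, and $D^-(\Lambda)>d_\pi$. After rescaling, we assume $\|g\|=1$.

**Lemma 1.**

(a) *For every compact $C\subseteq G$, the number $N(C)=\sup_{x\in G}\#(\Lambda\cap xC)$ is finite.*

(b) *If $g\in\mathcal B^1_\pi$ and $\eta>0$, there is a compact set $U\ni e$ such that*
$$\sum_{\nu\in\Lambda\setminus xU}|\langle g_x,g_\nu\rangle|\le\eta\qquad\text{for all }x\in G.$$

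(c) *If $\Gamma\subseteq\Lambda$ meets every left translate of some compact set $L$, then $D^-(\Gamma)>0$.*

*Proof.* (a) The set $W=\{\Phi>1/2\}$ is an open neighborhood of $e$. The upper frame bound applied to $f=g_x$ gives $\#(\Lambda\cap xW)\le4B$ for all $x$. Finitely many left translates of $W$ cover $C$.

(b) Let $V=V^{-1}$ be the interior of $Q$. Since $\Phi$ is continuous, $\Phi(t)\le M\Phi(y)$ whenever $y\in tV$. Let $C\ni e$ be compact and put $U=CQ$. The sets $tV$ with $t\in(x^{-1}\Lambda)\setminus U$ avoid $C$, and each point of $G$ lies in at most $N(Q)$ of them. Averaging over each $tV$ and summing gives
$$\sum_{t\in(x^{-1}\Lambda)\setminus U}\Phi(t)\le\frac{N(Q)}{\mu(V)}\int_{G\setminus C}M\Phi\,d\mu.$$
The right side is at most $\eta$ when $C$ is large enough.

(c) Enlarge $L$ to a compact symmetric neighborhood of $e$. If $y\in x(K_n\setminus K_n^cL)$, then $yL\subseteq xK_n$. As $yL$ meets $\Gamma$, we have $y\in\gamma L$ for some $\gamma\in\Gamma\cap xK_n$. Thus
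$$\mu(K_n\setminus K_n^cL)\le\#(\Gamma\cap xK_n)\,\mu(L),$$
and (1) gives $D^-(\Gamma)\ge1/\mu(L)$. ∎

## 3. An approximate relation in every block

**Lemma 2.** *For every $\varepsilon>0$ there is a compact set $F\subseteq G$ with the following property. For each $x\in G$, the block $J_x=\Lambda\cap xF$ contains a point $\gamma_x$ for which there is a vector*
$$r_x=g_{\gamma_x}+\sum_{\lambda\in J_x\setminus\{\gamma_x\}}c_{x,\lambda}\,g_\lambda\qquad\text{with}\quad|c_{x,\lambda}|\le1\quad\text{and}\quad\|r_x\|\le\varepsilon. \tag{3}$$

*Proof.* Choose $\delta\in(0,1)$ with $(1-\delta)D^-(\Lambda)>d_\pi$. Since $\Phi\in L^2(G)$, there is a compact set $K\ni e$ with
$$d_\pi\int_{G\setminus K}\Phi^2\,d\mu\le(\delta\varepsilon)^2.$$
By (1), the set $F=K_n$ with $n$ large satisfies
$$(1-\delta)\,\#J_x>d_\pi\,\mu(FK)\qquad\text{for all }x\in G. \tag{4}$$

Fix $x$. The set $J=J_x$ is nonempty by (4) and finite by Lemma 1(a). It suffices to find scalars $c_\lambda$ with
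$$\Big\|\sum_{\lambda\in J}c_\lambda g_\lambda\Big\|<\varepsilon\max_{\lambda\in J}|c_\lambda|,$$
because dividing by a coefficient of largest modulus then gives (3).

Suppose there are no such scalars. Then $(g_\lambda)_{\lambda\in J}$ is a basis of its span, and its coordinate functionals have norm at most $1/\varepsilon$. So the dual basis $(h_\lambda)_{\lambda\in J}$ in this span satisfies $\|h_\lambda\|\le1/\varepsilon$. The orthogonal projection onto the span is $Pf=\sum_{\lambda\in J}\langle f,h_\lambda\rangle g_\lambda$. Put
$$w_\lambda(y)=d_\pi\langle g_\lambda,g_y\rangle\langle g_y,h_\lambda\rangle.$$
By (2) and the formula for $P$,
$$\int_Gw_\lambda\,d\mu=\langle g_\lambda,h_\lambda\rangle=1,\qquad \sum_{\lambda\in J}w_\lambda(y)=d_\pi\langle Pg_y,g_y\rangle\in[0,d_\pi].$$
For $\lambda\in J$ we have $\lambda K\subseteq xFK$. Hence Cauchy–Schwarz and (2) give
$$\int_{G\setminus xFK}|w_\lambda|\,d\mu\le\Big(d_\pi\int_{G\setminus K}\Phi^2\,d\mu\Big)^{1/2}\|h_\lambda\|\le\delta.$$
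Integrating separately over $xFK$ and its complement, we obtain
$$\#J=\int_G\sum_{\lambda\in J}w_\lambda\,d\mu\le d_\pi\,\mu(FK)+\delta\,\#J.$$
This contradicts (4). ∎

## 4. Proof of Theorem A

Apply Lemma 2 with $\varepsilon^2=A/8$, and fix the resulting $F$, $J_x$, $\gamma_x$ and $r_x$. Put $N=N(F)$, so that $1\le\#J_x\le N$ for all $x$.

**Step 1: choose separated blocks.** Take $U$ from Lemma 1(b) with $\eta=\varepsilon^2/N$, and put $E=FU\supseteq F$. By Zorn's lemma, there is a maximal set $X\subseteq G$ such that the translates $xE$, $x\in X$, are pairwise disjoint. Define
$$\Gamma=\{\gamma_x:x\in X\}.$$
For any $y\in G$, maximality shows that $yE$ meets $xE$ for some $x\in X$. Then $\gamma_x\in xE\subseteq yEE^{-1}E$. So $D^-(\Gamma)>0$ by Lemma 1(c).

**Step 2: the errors are jointly small.** Let $x\in X$ and $\lambda\in J_x$. Since $\lambda U\subseteq xE$, the blocks $J_{x'}$ with $x'\in X\setminus\{x\}$ are disjoint subsets of $\Lambda\setminus\lambda U$. All coefficients in (3) have modulus at most $1$, so
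$$\sum_{x'\in X}|\langle r_x,r_{x'}\rangle|\le\|r_x\|^2+\sum_{\lambda\in J_x}\ \sum_{\nu\in\Lambda\setminus\lambda U}|\langle g_\lambda,g_\nu\rangle|\le\varepsilon^2+N\eta=2\varepsilon^2.$$
We now apply Schur's test: for finitely supported scalars $(a_x)_{x\in X}$,
$$\Big\|\sum_xa_xr_x\Big\|^2\le\sum_{x,x'}\frac{|a_x|^2+|a_{x'}|^2}{2}\,|\langle r_x,r_{x'}\rangle|\le2\varepsilon^2\sum_x|a_x|^2.$$
Taking adjoints gives
$$\sum_{x\in X}|\langle f,r_x\rangle|^2\le2\varepsilon^2\|f\|^2\qquad(f\in\mathcal H). \tag{5}$$

**Step 3: eliminate.** Let $f\in\mathcal H$. Solving (3) for $g_{\gamma_x}$ and applying Cauchy–Schwarz gives
$$|\langle f,g_{\gamma_x}\rangle|^2\le2|\langle f,r_x\rangle|^2+2(N-1)\sum_{\lambda\in J_x\setminus\{\gamma_x\}}|\langle f,g_\lambda\rangle|^2.$$
The sets $J_x\setminus\{\gamma_x\}$, $x\in X$, are disjoint subsets of $\Lambda\setminus\Gamma$. Sum over $x\in X$, use (5), and add the terms indexed by $\Lambda\setminus\Gamma$ to both sides. This yields
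$$A\|f\|^2\le\sum_{\lambda\in\Lambda}|\langle f,g_\lambda\rangle|^2\le4\varepsilon^2\|f\|^2+(2N-1)\sum_{\lambda\in\Lambda\setminus\Gamma}|\langle f,g_\lambda\rangle|^2.$$
Since $4\varepsilon^2=A/2$, the family $(g_\lambda)_{\lambda\in\Lambda\setminus\Gamma}$ is a frame with bounds $A/(4N)$ and $B$. This proves Theorem A. ∎

The order of the choices explains why such crude estimates suffice. The tolerance $\varepsilon$ depends only on $A$, the block size $N$ is determined next, and the separation $U$ is chosen last. In the final inequality, $N$ multiplies only the terms that are kept, so no relation between $N$ and $\varepsilon$ is needed.

## 5. Removing the localization hypothesis

This section, and only this section, uses a deep external result. It is the following consequence of [9], due to Bownik and Londner [5] and generalized in [4]. We state it as in [6, Theorem 2.2], after rescaling.

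**Selector theorem.** *Let $(u_i)_{i\in I}$ be a countable family in a separable Hilbert space, with Bessel bound $b$ and with $\|u_i\|\le\varepsilon$ for all $i$. Let $(I_z)_{z\in Z}$ be disjoint subsets of $I$, each with at least $m$ elements. Then one can choose exactly one index from each $I_z$ so that the chosen vectors have Bessel bound $(\sqrt{b/m}+\varepsilon)^2$.*

The idea of using this theorem to remove frame vectors comes from [6], where it is applied to a canonical Parseval frame. We apply it to the errors $r_x$.

*Proof of Theorem B.* If $G$ is compact, every vector lies in $\mathcal B^1_\pi$ and Theorem A applies. So assume that $G$ is not compact.

Lemma 1(a), Lemma 1(c) and Lemma 2 do not use localization. By Lemma 1(a), $\Lambda$ is countable, and hence $\mathcal H$ is separable. Choose $\varepsilon$, $F$, $J_x$, $\gamma_x$, $r_x$ and $N$ as at the start of Section 4, and fix an integer $m\ge9NB/\varepsilon^2$.

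Since $G$ is not compact, we can choose $t_1,\dots,t_m\in G$ successively with $t_i\notin\bigcup_{j<i}t_jFF^{-1}$. The sets $t_iF$ are then pairwise disjoint. Let $E$ be their union, and let $Z\subseteq G$ be maximal such that the sets $zE$, $z\in Z$, are pairwise disjoint. Put
$$I_z=\{zt_1,\dots,zt_m\},\qquad I=\bigcup_{z\in Z}I_z.$$
The blocks $J_{zt_i}$, for $z\in Z$ and $1\le i\le m$, are pairwise disjoint nonempty subsets of $\Lambda$. In particular, $I$ is countable and the $I_z$ are disjoint sets of size $m$. By (3) and Cauchy–Schwarz,
$$\sum_{x\in I}|\langle f,r_x\rangle|^2\le N\sum_{x\in I}\sum_{\lambda\in J_x}|\langle f,g_\lambda\rangle|^2\le NB\|f\|^2\qquad(f\in\mathcal H).$$

The selector theorem gives a set $X\subseteq I$, containing one point of each $I_z$, such that $(r_x)_{x\in X}$ has Bessel bound
$$\big(\sqrt{NB/m}+\varepsilon\big)^2\le(4\varepsilon/3)^2\le2\varepsilon^2.$$
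Thus (5) holds. Put $\Gamma=\{\gamma_x:x\in X\}$. Step 3 used only (3), (5) and the disjointness of the blocks, so $(g_\lambda)_{\lambda\in\Lambda\setminus\Gamma}$ is a frame.

Finally, $\Gamma$ meets $zE$ for every $z\in Z$. As in Step 1, maximality of $Z$ implies that $\Gamma$ meets every left translate of $EE^{-1}E$. Lemma 1(c) gives $D^-(\Gamma)>0$. ∎

## References

[1] A. Ahn, W. Clark, S. Nitzan and J. Sullivan, *Density of Gabor systems via the short time Fourier transform*, J. Fourier Anal. Appl. 24 (2018), 699–718.

[2] R. Balan, P. G. Casazza, C. Heil and Z. Landau, *Density, overcompleteness, and localization of frames. I. Theory; II. Gabor systems*, J. Fourier Anal. Appl. 12 (2006), 105–143 and 307–344.

[3] R. Balan, P. G. Casazza and Z. Landau, *Redundancy for localized frames*, Israel J. Math. 185 (2011), 445–476.

[4] M. Bownik, *Selector form of Weaver's conjecture and frame sparsification*, preprint, 2024.

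[5] M. Bownik and I. Londner, *On syndetic Riesz sequences*, Israel J. Math. 233 (2019), 113–131.

[6] M. Bownik and J. T. van Velthoven, *Frame redundancy and Beurling density*, arXiv:2509.11887.

[7] M. Caspers and J. T. van Velthoven, *Overcompleteness of coherent frames for unimodular amenable groups*, Ark. Mat. 61 (2023); arXiv:2209.03719.

[8] U. Enstad and J. T. van Velthoven, *Coherent systems over approximate lattices in amenable groups*, Ann. Inst. Fourier 75 (2025), 2293–2315.

[9] A. W. Marcus, D. A. Spielman and N. Srivastava, *Interlacing families II: Mixed characteristic polynomials and the Kadison–Singer problem*, Ann. of Math. 182 (2015), 327–350.

[10] S. Nitzan and A. Olevskii, *Revisiting Landau's density theorems for Paley–Wiener spaces*, C. R. Math. Acad. Sci. Paris 350 (2012), 509–512.

[11] J. L. Romero, J. T. van Velthoven and F. Voigtlaender, *On dual molecules and convolution-dominated operators*, J. Funct. Anal. 280 (2021), no. 10, 108963.

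[12] V. S. Varadarajan, *Geometry of Quantum Theory*, 2nd ed., Springer, 1985.
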